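\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A sharp bound on rich nondegenerate flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximum number of $r$-rich, $\alpha$-nondegenerate $k$-flats for $n$ points in real space, up to a factor depending only on $k$. The bounds of Elekes and T\'oth and of Lund do this only for fixed $\alpha$.
\end{abstract}

\section{Introduction}

Fix a set $P$ of $n$ points in a real affine space of any dimension.
Call a $k$-flat $\Lambda$ \emph{$r$-rich} if $|P\cap\Lambda|\ge r$, and \emph{$\alpha$-nondegenerate} if no $(k-1)$-flat inside it holds more than $\alpha|P\cap\Lambda|$ points of $P$.
Write $N_k(n,r,\alpha)$ for the largest possible number of $k$-flats with both properties.
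This paper finds the order of magnitude of $N_k$ as a function of all three parameters.

For lines, the answer comes from the theorem of Szemer\'edi and Trotter \cite{ST}.

\begin{theorem}[Szemer\'edi, Trotter]\label{th:st}
Any $n$ points and $m$ lines in the real plane have $O((nm)^{2/3}+n+m)$ incidences.
\end{theorem}

Elekes and T\'oth \cite{ET} introduced nondegenerate flats in order to extend this to higher dimensions.
They proved the next bound for $k=2$, and for larger $k$ when $\alpha$ is small.
Building on work of Do \cite{Do}, Lund \cite{Lund} proved it in general.

\begin{theorem}[Lund]\label{th:lund}
For $k\ge1$, $r>k$ and $0<\alpha<1$,
\[N_k(n,r,\alpha)=O_{\alpha,k}\left(n^{k+1}r^{-k-2}+n^kr^{-k}\right).\]
\end{theorem}

Theorem \ref{th:lund} is tight for fixed $\alpha$, but it gives no gain as $\alpha\to0$ and no explicit control as $\alpha\to1$.
Other results apply near the two extremes.
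Agarwal and Aronov \cite{AA} showed that the number of $r$-rich $k$-flats spanned by $P$ is $O_k(n^{k+1}r^{-3}+n^kr^{-1})$.
Bounds in terms of the number of points common to two flats go back to Edelsbrunner, Guibas and Sharir \cite{EGS}; see also \cite{LSZ}.
For small $\alpha$ they take the form $O_k(\alpha^k(n/r)^{k+1}+n/r)$.
Rudnev \cite{Rud} bounded point-plane incidences in terms of the number of collinear points.

Our main result covers the whole range.

\begin{theorem}\label{th:main}
For $k\ge1$, $r>k$ and $0<\alpha<1$,
\[
N_k(n,r,\alpha)=O_k\left(\frac{1}{(1-\alpha)^{k-1}}\left[\min\left\{\alpha^k,\frac1r\right\}\frac{n^{k+1}}{r^{k+1}}+\alpha^{k-1}\frac{n^k}{r^k}\right]+\frac nr\right).
\]
This bound is attained, up to a factor depending only on $k$, whenever $k/r\le\alpha\le1-1/r$ and $n\ge9kr$.
\end{theorem}

The restriction on $\alpha$ in the last sentence loses nothing.
Any $k$ points lie in a $(k-1)$-flat, so for $\alpha<k/r$ we may replace $r$ by $\lceil k/\alpha\rceil$.
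At $\alpha=1-1/r$ the bound equals that of Agarwal and Aronov, which holds for every $\alpha$.
Between the extremes, the gain over the earlier bounds can be a power of $n$.
For example, when $k=2$, $r=n^{3/5}$ and $\alpha=n^{-1/5}$, the bounds displayed above give $O(n^{4/5})$, while the true order is $n^{3/5}$.

Theorem \ref{th:main} rests on a second result, in which the points are also required to be nondegenerate.

\begin{theorem}\label{th:two}
For each $d\ge1$ there is $\alpha_d>0$ with the following property.
Let $I$ be a set of incidences between $n$ points and $m$ hyperplanes in real $d$-space. Suppose that
\begin{enumerate}
\item for each hyperplane $x$, none of the other hyperplanes contains more than an $\alpha_d$ fraction of the points joined to $x$ in $I$, and
\item for each point $p$, none of the other points lies on more than an $\alpha_d$ fraction of the hyperplanes joined to $p$ in $I$.
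\end{enumerate}
Then $|I|=O_d((nm)^{d/(d+1)})$.
\end{theorem}

The exponent $d/(d+1)$ was known for incidence graphs with no $K_{u,u}$, from the work of Brass and Knauer \cite{BK} and of Apfelbaum and Sharir \cite{AS}.
There the constant grows with $u$; Tidor and Yu \cite{TY} give an explicit dependence.
Theorem \ref{th:two} allows complete bipartite subgraphs of unbounded size at no cost.

Like Elekes and T\'oth, we induct on the dimension by projecting from a point of $P$.
The obstacle is that the projection may have large clusters, lying in flats that most of the relevant hyperplanes either contain or miss.
Lemma \ref{th:heavy} shows that such clusters are rare.
Its proof uses a partition theorem for real space.
So, although Theorem \ref{th:st} now has a version over every field \cite{Lewko}, our results are claimed only over $\R$.

\section{Projective geometry and partitions}

We work in the real projective space $\PP^d$, where points and hyperplanes are exchanged by duality.
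Projection from a point $p$ identifies the $(j+1)$-flats through $p$ with the $j$-flats of $\PP^{d-1}$.

Given finitely many $i$-flats and hyperplanes in $\PP^d$, with $i<d$, intersect them all with a generic flat of dimension $d-i$.
The $i$-flats become distinct points and the hyperplanes become distinct hyperplanes of $\PP^{d-i}$.
Such a point lies on such a hyperplane exactly when the original $i$-flat was contained in the original hyperplane.
We call this operation a \emph{generic section}; it is the geometric form of Dilworth truncation \cite{Lov}.

A hyperplane \emph{splits} a set if it contains some but not all of its points.
We use the partition theorem of Matou\v{s}ek \cite{Mat} in the following form.

\begin{theorem}[Matou\v{s}ek]\label{th:part}
Let $1\le g\le m$ be integers.
Any multiset of $m$ points in $\PP^d$ can be partitioned into classes of size at least $g$ and less than $2g$, so that every hyperplane splits $O_d((m/g)^{1-1/d})$ classes.
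\end{theorem}

The original statement is for sets in $\R^d$. It encloses each class in a simplex and bounds the number of simplices that a hyperplane crosses; the case $d=1$ is trivial.
For a multiset, perturb the points, and replace each hyperplane by a thin slab containing just the perturbations of its points.
The simplex of a split class is then crossed by one of the two sides of the slab.

All measures below have finite support.
Approximating the weights by rational numbers, we get the following consequence of Theorem \ref{th:part}.
\begin{quote}
$(\ast)$ For each positive integer $N$, a probability measure on $\PP^d$ is a sum of measures, each of mass between $1/(2N)$ and $3/N$, such that every hyperplane splits the supports of $O_d(N^{1-1/d})$ of them.
\end{quote}

The next lemma is a bound of the type found in \cite{EGS,LSZ}. We include its short proof.

\begin{lemma}\label{th:codeg}
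Suppose that a multiset of at most $n$ points and a set of $m$ hyperplanes in $\PP^d$ have at least $mr$ incidences, and that any two of the hyperplanes share at most $s$ points, where $0<s\le r/8$.
Then $m=O_d((s/r)^{d-1}(n/r)^d+n/r)$.
\end{lemma}
\begin{proof}
Let $g=\lfloor r/(4s)\rfloor\ge2$.
If $m\ge g$, partition the hyperplanes by applying Theorem \ref{th:part} in the dual space. Otherwise put them all in one class.
Each hyperplane shares at most $2gs\le r/2$ points with the rest of its class.
Hence there are at least $mr/2$ incidences $(p,x)$ in which $x$ is the only member of its class through $p$.
If $m<g$, this gives $mr/2\le n$.
If $m\ge g$, the dual of $p$ splits the class of $x$, so $mr=O_d(n(m/g)^{1-1/d})$.
\end{proof}

\section{Proof of Theorem \ref{th:two}}

The induction requires weights.
Let $\rho$ be a probability measure on incident pairs $(p,x)$ in $\PP^d$, with $p$ a point and $x$ a hyperplane.
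Write $\rho(p)$ and $\rho(x)$ for its marginals, and $\rho_p$ and $\rho_x$ for its conditional distributions. Thus $\rho_x$ is a measure on the points of $x$.
Say that $\rho$ is \emph{$\alpha$-separated} if
\[\rho_x(x\cap y)\le\alpha\qquad\text{and}\qquad\rho_p\{y:q\in y\}\le\alpha\]
for all hyperplanes $x\ne y$, and all points $p\ne q$, that have positive marginal.

\begin{theorem}\label{th:weighted}
For each $d\ge1$ there is $\alpha_d\in(0,1]$ with the following property.
Let $\rho$ be $\alpha_d$-separated, and suppose that $\rho(p,x)\le X\mu(p)\nu(x)$, where $\mu$ and $\nu$ are measures of mass at most $1$ with $\mu(p)\le1/n$ and $\nu(x)\le1/m$ for all $p$ and $x$.
Then $nm=O_d(X^{d+1})$.
\end{theorem}

Here $n$ and $m$ may be any positive reals, and necessarily $X\ge1$.
Theorem \ref{th:two} is the case in which $\rho,\mu,\nu$ are uniform and $X=nm/|I|$.

For $d=1$, incidence means equality. Then $1\le X\sum_p\mu(p)\nu(p)$, so $n,m\le X$, and we may take $\alpha_1=1$.
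Before the inductive step, we draw two consequences from the cases already proved.

\subsection{Two consequences of the inductive hypothesis}

In this subsection, assume Theorem \ref{th:weighted} in dimensions $1,\ldots,e$. Put
\[\beta=\tfrac14\min\{\alpha_1,\ldots,\alpha_e\},\qquad c=\beta^e/(2e),\qquad\gamma=\beta c.\]

The first lemma dispenses with the separation of the points, by enlarging each point to a flat.
Let $\tau$ be a measure on incident pairs $(q,x)$ in $\PP^e$, where $q$ ranges over a multiset of points.
For each $q$ of positive mass, choose a \emph{closure} $\Gamma(q)$. This is a flat through $q$, maximal subject to the condition that the hyperplanes containing it carry at least a $\beta^{\dim\Gamma(q)}$ fraction of $\tau(q,\cdot)$.
Let $\tau^*$ be the restriction of $\tau$ to the pairs with $\Gamma(q)\subseteq x$.

\begin{lemma}\label{th:closure}
Let $\mu$ and $\nu$ have mass at most $1$, with $\nu(x)\le1/m$ for all $x$. Suppose that
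\begin{enumerate}
\item $\tau$ has mass at least $1/2$, and $\tau(q,x)\le X\mu(q)\nu(x)$;
\item $\sum_{q\in y}\tau(q,x)\le\gamma\nu(x)$ for distinct $x,y$ in the support of $\nu$;
\item after discarding pairs of total $\tau^*$-mass at most $\gamma$, we have
\[\sum_{q\,:\,\Gamma(q)=\Gamma}\tau^*(q,x)\le\frac{X^{\dim\Gamma}}{t}\,\nu(x)\]
for every flat $\Gamma$ and hyperplane $x$.
\end{enumerate}
Then $tm=O_e(X^e)$.
\end{lemma}
\begin{proof}
The mass of $\tau^*$ is at least $\beta^e/2$.
So, for some $0\le i<e$, the pairs with $\dim\Gamma(q)=i$ have $\tau^*$-mass $M\ge c$.
Push this part of $\tau^*$ forward to a measure $\tau_0$ on pairs $(\Gamma,x)$.
By the maximality of closures,
\begin{equation}\label{eq:closed}
\tau_0\{(\Gamma,x):z\in x\}\le\beta\,\tau_0(\Gamma)\qquad\text{for each $\Gamma$ and each point }z\notin\Gamma.
\end{equation}

Remove the discarded mass.
Then repeatedly delete any $\Gamma$ whose remaining mass is below $\tau_0(\Gamma)/4$, and any $x$ whose remaining mass is below $c\nu(x)/4$.
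The total loss is at most $\gamma+M/4+c/4\le3M/4$.
Normalize what is left and take a generic section, to get a probability measure $\rho$ on incident pairs in $\PP^{e-i}$.
By (\ref{eq:closed}) and the second hypothesis, $\rho$ is $4\beta$-separated.
By the first and third hypotheses,
\[\rho(\Gamma,x)\le\frac{4X}{c}\,\mu'(\Gamma)\nu(x),\qquad\text{where }\mu'(\Gamma)=\min\left\{\mu\{q:\Gamma(q)=\Gamma\},\frac{X^{i-1}}t\right\}.\]
Theorem \ref{th:weighted} in dimension $e-i$ gives $(t/X^{i-1})m=O_e(X^{e-i+1})$.
\end{proof}

The second lemma says that if a measure is well spread out, few pairs lie in rich hyperplanes.

\begin{lemma}\label{th:pairs}
Let $X\ge1$, $0<\theta\le1$ and $K\ge1/(\gamma\theta)$.
Let $\lambda$ be a probability measure on $\PP^e$ with $\lambda(\Gamma)\le X^{\dim\Gamma-e+1}/K$ for every proper flat $\Gamma$.
Then two independent samples from $\lambda$ lie in a common hyperplane of mass at least $\theta/X$ with probability $O_e(\theta^{1-e}/K)$.
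\end{lemma}
\begin{proof}
For $e=1$ the probability is at most $\sum_q\lambda(q)^2\le1/K$, so let $e\ge2$.
For $u=2^j\theta/X$ with $j\ge0$, let $H_u$ be the set of hyperplanes with mass in $[u,2u)$. It is empty unless $u\le1/K$.
Each $(e-2)$-flat has mass at most $1/(KX)\le\gamma u$.
In particular, the members of $H_u$ are spanned by the support of $\lambda$, so $H_u$ is finite.

We apply Lemma \ref{th:closure} with $\mu=\lambda$, with $\nu$ uniform on $H_u$, with $\tau(q,x)=\lambda(q)\nu(x)/\lambda(x)$ for $q\in x$, and with $1/u$ in place of $X$.
The first two hypotheses hold.
An $i$-flat inside a member of $H_u$ has mass at most $a_i$, where $a_i=X^{i-e+1}/K$ for $i\le e-2$, and $a_{e-1}=2u$.
So the third hypothesis holds with $1/t=\max_i a_iu^{i-1}$, and
\[u^2|H_u|=O_e\Big(\max_i a_iu^{i+1-e}\Big)=O_e\Big(u+\frac1K\sum_{l=1}^{e-1}(uX)^{-l}\Big).\]
The probability in question is at most $\sum_u4u^2|H_u|$. Summing the geometric series gives the result.
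\end{proof}

\subsection{The inductive step}

Let $d\ge2$, and assume Theorem \ref{th:weighted} in all smaller dimensions.
Take $\beta$ and $\gamma$ as above for $e=d-1$, and put $\varepsilon=\gamma/15$ and $\eta=\beta^d\varepsilon$.
By $(\ast)$ in dimension $d-1$, we can fix $N$ and $L\ge1$ with $6L/N\le\varepsilon$, such that at most $L$ of the supports in $(\ast)$ are split by any hyperplane.
Set $\alpha_d=\min\{\varepsilon,1/(3N)\}$.
All of these constants depend only on $d$.

Let $\rho,\mu,\nu,X,n,m$ be as in Theorem \ref{th:weighted}, and put
\[Y=X/\varepsilon^3,\qquad t=n/Y,\qquad t'=m/Y.\]
Our goal is to show that $tt'=O_d(Y^{d-1})$.
We first pass to a large set of pairs on which $\rho$ is well behaved.

\begin{lemma}\label{th:regular}
There is a set $E$ of pairs with $\rho(E)\ge1-6\varepsilon$ such that
\begin{enumerate}
\item $\rho(p,x)\le Y\rho(p)\rho(x)$ and $\rho_p(x)\le1/t'$ for all $(p,x)\in E$, and
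\item the restriction $\lambda_x$ of $\rho_x$ to $\{p:(p,x)\in E\}$ satisfies $\lambda_x(\Gamma)\le Y^{\dim\Gamma}/t$ for every $x$ and every flat $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_0$ consist of the pairs in the support of $\rho$ with $\rho(p)\ge\varepsilon\mu(p)$ and $\rho(x)\ge\varepsilon\nu(x)$.
Then $\rho(E_0)\ge1-2\varepsilon$, and on $E_0$ we have
\[\rho(p,x)\le\varepsilon Y\rho(p)\rho(x),\qquad\rho_x(p)\le1/t,\qquad\rho_p(x)\le1/t'.\]

For each $x$, start with the points $p$ such that $(p,x)\in E_0$.
As long as the remaining points in some flat $\Gamma$ have $\rho_x$-mass greater than $Y^{\dim\Gamma}/t$, choose such a flat of least dimension and remove those points. Call them a \emph{piece} of $x$.
A piece has at least two points.
By the minimality of $\Gamma$, a hyperplane either contains the piece or holds at most a $1/Y$ fraction of its mass.
Let $E$ be the set of pairs that are never removed.

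To bound the removed mass, sample $(p,x)$ from $\rho$, and then sample $y$ from $\rho_p$.
Suppose that $p$ lies in a piece of $x$. Then one of three things happens.
\begin{itemize}
\item The hyperplane $y$ contains the piece. It then contains a point $q\ne p$ determined by $(p,x)$, so this has probability at most $\alpha_d\le\varepsilon$.
\item The pair $(p,y)$ is not in $E_0$. This has probability at most $2\varepsilon$.
\item The pair $(p,y)$ is in $E_0$, and $y$ does not contain the piece. Since $\rho_p(y)\le\varepsilon Y\rho(y)$, this has probability at most $\sum_{x,y}\rho(x)\cdot\varepsilon Y\rho(y)\cdot Y^{-1}=\varepsilon$.
\end{itemize}
So the removed mass is at most $4\varepsilon$.
\end{proof}

Say that a flat $\Lambda$ is \emph{firm} at a point $q\in\Lambda$ if
\[\rho_q\{y:\Lambda\subseteq y,\ z\notin y\}\ge\eta/Y\qquad\text{for every point }z\notin\Lambda.\]
Let $T_\Lambda$ be the set of points at which $\Lambda$ is firm.
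Given $K$, call a flat $\Lambda\subset x$ \emph{heavy in $x$} if $1\le\dim\Lambda\le d-2$ and $\lambda_x(T_\Lambda)>KY^{\dim\Lambda-1}/t$.

\begin{lemma}\label{th:heavy}
If $K$ is large enough in terms of $d$, then for every $x$,
\[\sum_{\Lambda\text{ heavy in }x}\lambda_x(T_\Lambda)^2\le\varepsilon.\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be heavy in $x$, and write $M_\Lambda=\lambda_x(T_\Lambda)$.
Call a pair $(q,q')\in T_\Lambda\times T_\Lambda$ \emph{good} for $\Lambda$ if
\[\rho_q\{y:q'\in y,\ \Lambda\not\subseteq y\}<\eta/Y,\]
and \emph{bad} for $\Lambda$ otherwise.

First, no pair is good for two different flats $\Lambda$ and $\Lambda'$.
Indeed, we may assume that there is a point $z\in\Lambda\setminus\Lambda'$.
The hyperplanes that contain $\Lambda'$ and miss $z$ have $\rho_q$-mass at least $\eta/Y$, because $\Lambda'$ is firm at $q$.
They all contain $q'$, and none contains $\Lambda$.

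Next we show that bad pairs are rare.
Let $\lambda$ be the restriction of $\lambda_x$ to $T_\Lambda$, divided by $M_\Lambda$, and let $\theta=\eta/(4L)$.
Call a hyperplane of $\Lambda$ \emph{rich} if its $\lambda$-mass is at least $\theta/Y$.
By Lemma \ref{th:regular} and the definition of a heavy flat, Lemma \ref{th:pairs} applies to $\lambda$ inside $\Lambda$, with $Y$ in place of $X$.
So, for large $K$, the pairs lying in a common rich hyperplane have $\lambda\times\lambda$-mass at most $1/(4L)$.
For the other pairs, fix $q$ and note that
\[\sum_{q'}\lambda(q')\,\rho_q\{y:q'\in y,\ \Lambda\not\subseteq y,\ y\cap\Lambda\text{ is not rich}\}\le\theta/Y.\]
By Markov's inequality, the bad pairs that lie in no rich hyperplane have mass at most $\theta/\eta=1/(4L)$.
Altogether, the bad pairs for $\Lambda$ have $\lambda_x\times\lambda_x$-mass at most $M_\Lambda^2/(2L)$.

Now decompose $\rho_x$ by $(\ast)$, inside $x$.
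Restricting the summands gives a decomposition $\lambda_x=\sum_i\sigma_i$.
Let $\kappa=\sum_i\sigma_i\times\sigma_i$.
Then $\kappa\le\lambda_x\times\lambda_x$, and $\kappa$ has total mass at most $3/N$.

A heavy flat $\Lambda$ is firm at some point. Taking $z\in x\setminus\Lambda$, we find a hyperplane $y\ne x$ of positive marginal that contains $\Lambda$.
Since $\rho_x(x\cap y)\le\alpha_d<1/(2N)$, the flat $x\cap y$ does not contain the support of any summand of $\rho_x$.
So it meets at most $L$ of these supports, and the Cauchy--Schwarz inequality gives
\[\kappa(T_\Lambda\times T_\Lambda)=\sum_i\sigma_i(T_\Lambda)^2\ge M_\Lambda^2/L.\]
Hence the good pairs for $\Lambda$ have $\kappa$-mass at least $M_\Lambda^2/(2L)$.
These sets of pairs are disjoint for different $\Lambda$, so $\sum_\Lambda M_\Lambda^2\le6L/N\le\varepsilon$.
\end{proof}

Fix such a $K$. We are ready to project from a point.

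\begin{lemma}\label{th:project}
Either $t'\le Y/\eta$, or $tt'=O_d(Y^{d-1})$.
\end{lemma}
\begin{proof}
Suppose that $t'>Y/\eta$.
If $(p,x)\in E$, then $\rho_p(x)<1$, so $p$ lies on a second hyperplane of positive marginal. Thus $\lambda_x(p)\le\alpha_d\le\varepsilon$.

For distinct points $p,q$, define a measure on hyperplanes by
\[\pi_{pq}(x)=\rho(x)\lambda_x(p)\lambda_x(q).\]
The total mass of these measures is at least $(1-6\varepsilon)^2-\varepsilon\ge1-13\varepsilon$.
Replace $\pi_{pq}$ by zero whenever its mass is less than $\varepsilon\rho(p)\rho(q)$.
The total is still at least $1-14\varepsilon$.

For each $p$, let $\tau_p(q,x)=\pi_{pq}(x)/\rho(p)$, and let $\nu_p$ be the restriction of $\rho_p$ to $\{x:(p,x)\in E\}$.
After projecting from $p$, we regard $\tau_p$ as a measure on incident pairs in $\PP^{d-1}$, with the points $q$ forming a multiset.
We have
\begin{equation}\label{eq:tau}
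\tau_p(q,x)\le\lambda_x(q)\nu_p(x)\le Y\rho(q)\nu_p(x),\qquad\nu_p(x)\le1/t'.
\end{equation}
In particular, $\tau_p$ has mass at most $1$.

The closure of $q$ with respect to $\tau_p$ is the projection of a flat $\Lambda(p,q)$ containing the line $pq$.
By maximality, for each $z\notin\Lambda(p,q)$, the hyperplanes that contain $\Lambda(p,q)$ and miss $z$ carry at least a $(1-\beta)\beta^{d-2}\ge\beta^d$ fraction of $\pi_{pq}$.
Their $\pi_{pq}$-mass is therefore at least $\eta\rho(p)\rho(q)$.
On the other hand, Lemma \ref{th:regular} gives
\[\pi_{pq}(y)\le Y\rho(p)\rho(q)\min\{\rho_p(y),\rho_q(y)\}.\]
It follows that $\Lambda(p,q)$ is firm at both $p$ and $q$.
If $\Lambda(p,q)$ were a hyperplane $x$, we would have $(p,x)\in E$ and $\eta/Y\le\rho_p(x)\le1/t'$, contrary to assumption.
So $1\le\dim\Lambda(p,q)\le d-2$.

Let $h(p)$ be the $\tau_p$-mass of the pairs $(q,x)$ for which $\Lambda(p,q)$ is heavy in $x$.
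Since $p,q\in T_{\Lambda(p,q)}$, Lemma \ref{th:heavy} gives $\sum_p\rho(p)h(p)\le\varepsilon$.
By averaging, there is a point $p$ for which $\tau_p$ has mass at least $1-15\varepsilon\ge1/2$ and $h(p)\le15\varepsilon=\gamma$.

We apply Lemma \ref{th:closure} to this $\tau_p$, in dimension $d-1$.
The first two hypotheses follow from (\ref{eq:tau}) and the separation of $\rho$.
For the third, discard the pairs counted by $h(p)$.
If $\Lambda\subset x$ is not heavy in $x$, the pairs $(q,x)$ with $\Lambda(p,q)=\Lambda$ have mass at most
\[\lambda_x(T_\Lambda)\nu_p(x)\le\frac{KY^{\dim\Lambda-1}}{t}\,\nu_p(x),\]
and $\dim\Lambda-1$ is the dimension of the projection of $\Lambda$.
The conclusion is $(t/K)t'=O_d(Y^{d-1})$.
\end{proof}

The hypotheses of Theorem \ref{th:weighted} are invariant under duality, so Lemma \ref{th:project} also holds with $t$ and $t'$ exchanged.
We are therefore finished unless both $t$ and $t'$ are at most $Y/\eta$.
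In that case $tt'=O_d(Y^2)$, which suffices when $d\ge3$.

When $d=2$, we are left with the case $n,m=O(X^2)$.
Independently, select each point with probability $n\mu(p)$ and each line with probability $m\nu(x)$.
The expected number of incidences is at least $nm/X$.
Theorem \ref{th:st} and Jensen's inequality give
\[nm/X=O\big((nm)^{2/3}+n+m\big).\]
So $nm=O(X^3)$, or $m=O(X)$, or $n=O(X)$.
As $n,m=O(X^2)$, each alternative gives $nm=O(X^3)$.
This proves Theorem \ref{th:weighted}, and with it Theorem \ref{th:two}.

\section{Proof of Theorem \ref{th:main}}

A nondegenerate flat that meets $P$ is spanned by $P$, so there are finitely many flats to count.
After an embedding or a generic projection, we may take them to be hyperplanes in $\PP^{k+1}$.

\subsection{The case of small $\alpha$}

Let $b=\alpha_{k+1}/8$, where $\alpha_{k+1}$ comes from Theorem \ref{th:two}, and suppose that $\alpha\le b/32$.
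Here $r$ may be any positive real.
Let $H$ be the set of $\alpha$-nondegenerate hyperplanes $x$ with $R\le|P\cap x|<2R$, and let $m=|H|$.
The number of incidences between $P$ and $H$ is $J\ge mR$, and any two members of $H$ share at most $2\alpha R$ points.
Lemma \ref{th:codeg} gives
\begin{equation}\label{eq:first}
m=O_k\big(\alpha^k(n/R)^{k+1}+n/R\big).
\end{equation}
We will also show that
\begin{equation}\label{eq:second}
m=O_k\big(n^{k+1}R^{-k-2}+\alpha^{k-1}(n/R)^k+n/R\big).
\end{equation}

Call $p\in P$ \emph{tied} if some line $\ell_p$ through $p$ is contained in more than a $b$ fraction of the members of $H$ through $p$.

Suppose that the tied points account for at least $J/2$ incidences.
Then there are at least $bmR/2$ pairs $(p,x)$ with $p$ tied and $\ell_p\subseteq x$.
A generic section turns the lines $\ell_p$ into a multiset of at most $n$ points in $\PP^k$.
Any two hyperplanes still share at most $2\alpha R$ of these points.
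Lemma \ref{th:codeg} gives $m=O_k(\alpha^{k-1}(n/R)^k+n/R)$.

Otherwise, delete the tied points.
Then repeatedly delete any hyperplane with fewer than $R/8$ remaining incidences, and any point that retains less than $1/8$ of its original incidences.
At least $J/2-J/8-J/8=J/4$ incidences survive.
They satisfy the two conditions of Theorem \ref{th:two}, with fractions $16\alpha$ and $8b$.
Hence $mR=O_k((nm)^{(k+1)/(k+2)})$, that is, $m=O_k(n^{k+1}R^{-k-2})$.
This proves (\ref{eq:second}).

Summing (\ref{eq:first}) and (\ref{eq:second}) over $R=r,2r,4r,\ldots$ and taking the better of the two results, we obtain the upper bound of Theorem \ref{th:main} for $\alpha\le b/32$.

\subsection{The general case}

Choose $\alpha_0>0$, depending on $k$, so that the previous subsection applies with $\alpha=\alpha_0$ to flats of each dimension $1,\ldots,k$.
For $\alpha>\alpha_0$, we must prove the bound
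\[O_k\big((1-\alpha)^{1-k}(n^{k+1}r^{-k-2}+n^kr^{-k})\big).\]
If $r\le\alpha_0^{-k}$, this follows from the trivial bound $n^{k+1}$. So let $r>\alpha_0^{-k}$.

Start from an $r$-rich, $\alpha$-nondegenerate $k$-flat $\Lambda$.
While the current flat has positive dimension and is not $\alpha_0$-nondegenerate, pass to a subflat of one lower dimension that holds more than an $\alpha_0$ fraction of its points.
This ends at a flat $\Gamma$ with at least $\alpha_0^kr>1$ points.
So $\Gamma$ has some dimension $j\ge1$ and is $\alpha_0$-nondegenerate.
By the previous subsection, there are $O_k(n^{j+1}r^{-j-2}+n^jr^{-j})$ such $j$-flats.

Every proper subflat of $\Lambda$ misses at least $(1-\alpha)r$ points of $P\cap\Lambda$.
Hence at least $((1-\alpha)r)^{k-j}$ of the $n^{k-j}$ sequences of $k-j$ points of $P$ span $\Lambda$ together with $\Gamma$.
So each $\Gamma$ arises from at most $(n/((1-\alpha)r))^{k-j}$ flats $\Lambda$.
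Summing over $1\le j\le k$ completes the proof of the upper bound.

\subsection{Constructions}

Now let $k/r\le\alpha\le1-1/r$ and $n\ge9kr$.
It is enough to use at most $n$ points, since generic points can be added.
Both constructions adapt the grid example of Elekes \cite{Ele}.
We write $[s]=\{0,\ldots,s-1\}$.

The first construction is a product.
Let $S\subseteq[s_1]\times\cdots\times[s_k]$, with $r\le|S|\le3r$, be a set such that no hyperplane of $\R^k$ holds more than $\alpha|S|$ of its points.
Let $W=\lfloor n/|S|\rfloor$ and $P=S\times[W]$, with coordinates $(u,w)$.
Consider the hyperplanes $w=a\cdot u+a_0$ with integer coefficients $0\le a_i\le W/(2ks_i)$ for $i\ge1$, and $0\le a_0<W/2$.
Each meets $P$ in an affine copy of $S$, and so is $r$-rich and $\alpha$-nondegenerate.
Their number is
\begin{equation}\label{eq:count}
\Omega_k\left(\frac nr\prod_{i=1}^k\max\left\{1,\frac{n}{rs_i}\right\}\right).
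\end{equation}

To choose $S$, take a prime $\ell$ with $k/\alpha\le\ell\le2k/\alpha$, and note that $\ell\le2r$.
If $r>\ell^k$, let $S$ be the whole box with $s_1=\lceil r/\ell^{k-1}\rceil$ and $s_2=\cdots=s_k=\ell$.
A hyperplane holds at most a $1/\ell$ fraction of this box.

If $r\le\ell^k$, let every $s_i$ equal $\ell$, and use the modular moment curve, as in Erd\H{o}s's construction in \cite{Roth}.
The curves
\[\{(j,j^2+v_2,\ldots,j^k+v_k)\bmod\ell:j\in[\ell]\},\qquad v_2,\ldots,v_k\in[\ell],\]
are pairwise disjoint. Let $S$ be the union of $\lceil r/\ell\rceil$ of them.
The points of $S$ on any hyperplane satisfy an integer linear equation whose linear part is nonzero modulo $\ell$.
So the hyperplane holds at most $k$ points of each curve, and at most a $k/\ell\le\alpha$ fraction of $S$.

In both cases, (\ref{eq:count}) is at least a constant multiple of each of
\[\min\{\alpha^k,1/r\}(n/r)^{k+1},\qquad\alpha^{k-1}(n/r)^k,\qquad n/r.\]
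This matches the upper bound if $k=1$ or $1-\alpha\ge1/(4k)$.

The second construction handles $k\ge2$ and $\delta=1-\alpha<1/(4k)$.
Let $s=\lceil2\delta r\rceil+1$. Since $\delta r\ge1$, we have $s\le4\delta r\le r/k$.
Put
\[n'=\frac n{9k},\qquad A=\left\lceil\frac{n'}{r^2}\right\rceil,\qquad B=s(A-1)+1,\qquad g=k\left\lceil\frac{n'}{sB}\right\rceil.\]
Let $(s_0,B_0)=(r,\lceil n'/r\rceil)$, and $(s_i,B_i)=(s,B)$ for $1\le i\le g$.
Choose generic $v_0,\ldots,v_g\in\R^{k-1}$ and $\zeta_0,\ldots,\zeta_g\in\R$.
Let $P\subset\R^{k+1}$ be the union of the planar layers
\[P_i=\{(u,w+\zeta_i,v_i):u\in[s_i],\ w\in[s_i(A-1)+B_i]\}.\]
The layer $P_0$ has at most $3n'$ points, and the others have at most $2gsB\le6kn'$ points in total. So $|P|\le n$.

For each slope $a\in[A]$, the layer $P_i$ has $B_i$ lines $w=au+a_0$, with $a_0\in[B_i]$, each holding $s_i$ of its points.
Choose a slope, one such line in $P_0$, and one such line in each of $k-1$ other layers.
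These $k$ parallel lines span a hyperplane, which by genericity contains no further point of $P$.
It therefore holds $r+(k-1)s\le2r$ points.
Any $(k-1)$-flat inside it fails to contain one of the $k$ lines, and so misses at least $s-1\ge2\delta r$ of these points.
Thus the hyperplane is $r$-rich and $\alpha$-nondegenerate.
Different choices give different hyperplanes, and their number is
\[AB_0\binom g{k-1}B^{k-1}=\Omega_k\left(\left(\frac{n^2}{r^3}+\frac nr\right)\left(\frac n{\delta r}\right)^{k-1}\right).\]
This again matches the upper bound, and Theorem \ref{th:main} is proved.

\end{document}
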